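\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Lam}{\Lambda}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\diag}{diag}

\title{\bf On an elementary proof of the dispersion decay\\
for Schr\"odinger--Poisson crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a cubic crystal with moving ions in the Schr\"odinger--Poisson model, linearized at the ground state. The charge density of an ion decays exponentially and obeys the Wiener and Jellium conditions.

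Komech and Kopylova proved that each finite energy solution is a sum of oscillating terms, possibly infinitely many, and a remainder that decays in weighted norms. We give a short self-contained proof of this theorem in a stronger form. There are at most two oscillating terms, both at the plasma frequency, and the remainder decays for every negative power weight.

The proof eliminates the electron field from the eigenvalue problem. This leaves an explicit $3\times3$ determinant, which we evaluate in the long wave limit. No perturbation theory, eigenvalue asymptotics or structure theory of analytic sets is needed.
\end{abstract}

\section{Introduction}

The mathematical study of the stability of matter began with the energy bound of Dyson and Lenard \cite{DL}. Ground states of crystals in the Thomas--Fermi and Hartree--Fock models were obtained by Catto, Le Bris and Lions \cite{CBL1,CBL2}. For crystals with moving ions in the Schr\"odinger--Poisson model, Komech and Kopylova proved linear stability \cite{KK16} and then dispersion decay \cite{KK18}; see also their survey \cite{KK21}. Our purpose is to give a simpler proof of the main theorem of \cite{KK18}.
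\medskip

Let the real function $\si$ be the charge density of an ion, and let $e>0$ be the elementary charge. We suppose that, for some $\varepsilon>0$,
\begin{equation}\label{dec}
\int_{\R^3}\si(x)\,dx=eZ>0,\qquad |\si(x)|\le C\exp(-\varepsilon|x|).
\end{equation}
The electron wave function $\psi$, the potential $\Phi$ and the displacements $q(n,t)$, $n\in\Z^3$, of ions of mass $M>0$ obey the system
\begin{gather*}
i\dot\psi=-\tfrac12\Delta\psi-e\Phi\psi,\qquad
-\Delta\Phi=\sum_n\si(x-n-q(n,t))-e|\psi|^2,\\
M\ddot q(n,t)=-\int\nabla\Phi(x,t)\,\si(x-n-q(n,t))\,dx.
\end{gather*}
We write $\hat\si(\xi)=\int e^{i\xi x}\si(x)\,dx$, centre the Brillouin zone at the origin, $\Pi^*:=(-\pi,\pi)^3$, and put
\[
\xi_m:=\theta+2\pi m,\qquad m\in\Z^3.
\]
The two conditions on $\si$ from \cite{KK16,KK18} are as follows.
\begin{align}
&\mbox{\bf The Wiener Condition:}&&
\Sigma(\theta):=\sum_m|\hat\si(\xi_m)|^2\,\frac{\xi_m\otimes\xi_m}{|\xi_m|^2}>0
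\quad\mbox{for a.e. }\theta\in\Pi^*.\label{W}\\
&\mbox{\bf The Jellium Condition:}&&
\hat\si(2\pi m)=0,\quad m\in\Z^3\setminus0.\label{Jel}
\end{align}
Under \eqref{Jel} the ground state is $\psi=\sqrt Z$, $\Phi=0$, $q=0$, up to a phase and a translation. Put $\psi=\sqrt Z+\Psi_1+i\Psi_2$ and $p=M\dot q$. The linearized equation for $Y=(\Psi_1,\Psi_2,q,p)$ studied in \cite{KK18} is
\begin{equation}\label{lin}
\dot Y=JBY,\qquad
B=\begin{pmatrix}
-\Delta+4\om_e^2G&0&2S&0\\
0&-\Delta&0&0\\
2S^*&0&T&0\\
0&0&0&M^{-1}
\end{pmatrix},\qquad
J=\begin{pmatrix}
0&\frac12&0&0\\
-\frac12&0&0&0\\
0&0&0&1\\
0&0&-1&0
\end{pmatrix}.
\end{equation}
Here $G=(-\Delta)^{-1}$, and the operators $S$, $T$ are recalled in Appendix A. The electronic and the total plasma frequencies are
\[
\om_e:=e\sqrt Z,\qquad \om_p:=\big(\om_e^2+e^2Z^2/M\big)^{1/2}.
\]
The energy operator $B$ is selfadjoint and positive in the complex Hilbert space
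\[
\cX^0:=L^2(\R^3)\oplus L^2(\R^3)\oplus l^2(\Z^3,\C^3)\oplus l^2(\Z^3,\C^3),
\]
see Section 2. Let $\Lam:=B^{1/2}$, and let $\cW$ be the completion of the domain of $\Lam$ in the energy norm $\|\Lam Y\|_{\cX^0}$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, the weighted norms are
\[
\|Y\|_\alpha:=\|\langle x\rangle^\alpha\Psi_1\|_{L^2}+\|\langle x\rangle^\alpha\Psi_2\|_{L^2}
+\|\langle n\rangle^\alpha q\|_{l^2}+\|\langle n\rangle^\alpha p\|_{l^2}.
\]
Solutions are understood in the weak sense (Definition \ref{dsol}). We prove the following theorem.

\begin{theorem}\label{main}
Assume \eqref{dec}, \eqref{W} and \eqref{Jel}. Then each solution $Y\in C(\R,\cW)$ of \eqref{lin} has the form
\begin{equation}\label{split}
Y(t)=Y_+e^{-i\om_pt}+Y_-e^{i\om_pt}+Y_c(t),
\end{equation}
where $Y_\pm\in\cW$ and, for every $\alpha<0$,
\begin{equation}\label{decay}
\|\Lam Y_c(t)\|_\alpha\to0,\qquad|t|\to\infty.
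\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{KK18}. That theorem assumes in addition that $(\Delta-1)\si\in L^1$. It allows an oscillating part $\sum_kY_ke^{-i\om_k^*t}$ which is either finite or has $|\om_k^*|\to\infty$, and it gives \eqref{decay} for $\alpha<-3/2$.
\medskip

We now describe the method. The Bloch transform reduces \eqref{lin} to selfadjoint generators $\ti K(\theta)$ with discrete spectrum. The proof in \cite{KK18} follows their eigenvalues and eigenprojections as functions of $\theta$. It uses a coercivity bound from \cite{KK16}, a lower bound of order $k^{2/3}$ for the $k$-th eigenvalue, analytic branches off a critical analytic set, and integration by parts after a partition of unity on the union of these branches.

We use instead that the ground state is constant, so that the electron block of $B$ is a Fourier multiplier. The electron field can then be eliminated by a division, and the eigenvalue problem becomes $F(\theta,\om)q=0$ with an explicit $3\times3$ matrix $F$. By the Jellium condition, only one term of the series for $F$ survives as $\theta\to0$. Hence $\det F(\cdot,\om)\not\equiv0$ for $\om\ne0,\pm\om_p$. This one computation locates the possible frequencies and, with the implicit function theorem, shows that the rest of the spectrum is absolutely continuous. The decay then comes from the Riemann--Lebesgue lemma.
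\medskip

Several ingredients come from earlier work. The representation of the energy as a sum of squares and the passage to $\ti K(\theta)$ are due to Komech and Kopylova \cite{KK14,KK16}; we reprove the part that we need. Matrices like $F$ are familiar as screened dynamical matrices in the physics of metals, see \cite{BK}. The idea of excluding constant eigenvalues by continuing them to a computable limit goes back to Thomas \cite{Th}, who used large complex quasimomenta.

For general analytic direct integrals, the absence of singular continuous spectrum was proved by G\'erard and Nier \cite{GN} and by Filonov and Sobolev \cite{FS}. We use neither these theorems nor the analyticity of the operators $\ti K(\theta)$, which they would require. The short argument with null sets that ends Section 3 is that of Filonov and Klopp \cite[Section 6]{FK}, and we give it in full. The passage from weak to local decay in Section 4 is a standard device of scattering theory.
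\medskip

Section 2 sets up the Bloch representation. Section 3 derives and studies the dispersion equation, and Section 4 completes the proof of Theorem \ref{main}. Section 5 is a supplement, showing that $Y_\pm=0$ except possibly for a discrete set of masses. Appendix A computes the Fourier transform of $B$.

\section{The dynamics in the Bloch representation}

\subsection{The Bloch energy operators}

For $Y\in\cX^0$ and $\theta\in\Pi^*$ put
\[
\ti Y(\theta):=\Big((\hat\Psi_1(\xi_m))_m,\ (\hat\Psi_2(\xi_m))_m,\ \hat q(\theta),\ \hat p(\theta)\Big)
\in\cH:=l^2(\Z^3)\oplus l^2(\Z^3)\oplus\C^3\oplus\C^3,
\]
where $\hat q(\theta)=\sum_ne^{in\theta}q(n)$. By Plancherel's theorem, this Bloch transform is unitary from $\cX^0$ onto $L^2(\Pi^*,\cH)$ with the measure $(2\pi)^{-3}d\theta$. Scalar products are linear in the first argument, and the dot product on $\C^3$ is bilinear.

We write vectors of $\cH$ as $X=(u,v,q,p)$. Let $\cH^2$ consist of those with $\sum|m|^4(|u_m|^2+|v_m|^2)<\infty$, with its natural norm. By Appendix A, the operator $B$ becomes multiplication by
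\begin{equation}\label{B}
\ti B(\theta)=\diag\big(|\xi_m|^2,\ |\xi_m|^2,\ 0,\ M^{-1}\big)+E^*(\theta)E(\theta),\qquad\theta\in\Pi^*\setminus0,
\end{equation}
where $E(\theta):\cH\to l^2(\Z^3)$ sends $X$ to the sequence
\begin{equation}\label{E}
E_m:=\frac{2\om_e}{|\xi_m|}\,u_m+b_m\cdot q,\qquad
b_m:=-i\hat\si(\xi_m)\frac{\xi_m}{|\xi_m|}.
\end{equation}

\begin{lemma}\label{ls}
The function $s(\theta):=(\hat\si(\xi_m))_m$ is holomorphic with values in $l^2(\Z^3)$ in the tube $|\mathrm{Im}\,\theta|<\varepsilon$. The series $\sum_m|\hat\si(\xi_m)|^2$ converges there locally uniformly.
\end{lemma}

\begin{proof}
The numbers $\hat\si(\xi_m)$ are the Fourier coefficients of the periodic function $\sum_ne^{i\theta(x+n)}\si(x+n)$. By \eqref{dec} this series converges in $L^2([0,1]^3)$ locally uniformly in the tube, so its sum is holomorphic in $\theta$. Parseval's identity gives the first claim, and Dini's theorem gives the second.
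\end{proof}

In particular, $E(\theta)$ and $\Sigma(\theta)$ are bounded operators, norm continuous in $\theta\in\Pi^*\setminus0$. By \eqref{W}, the open set $\Pi^*_+:=\{\theta\in\Pi^*\setminus0:\Sigma(\theta)>0\}$ has full measure.

\begin{lemma}\label{lB}
For $\theta\in\Pi^*_+$ the operator $\ti B(\theta)$ with domain $\cH^2$ is selfadjoint and positive. Its inverse is compact and norm continuous in $\theta$.
\end{lemma}

\begin{proof}
The diagonal part of \eqref{B} is selfadjoint on $\cH^2$ with compact resolvent, and $E^*E$ is bounded. So $\ti B(\theta)$ is selfadjoint with compact resolvent. Its quadratic form is
\[
\langle\ti B(\theta)X,X\rangle=\sum_m|\xi_m|^2(|u_m|^2+|v_m|^2)+\sum_m|E_m|^2+M^{-1}|p|^2\ge0.
\]
If it vanishes, then $u=v=0$, $p=0$ and $0=\sum|b_m\cdot q|^2=\langle\Sigma(\theta)q,q\rangle$, so $X=0$. Hence $\ti B^{-1}(\theta)$ exists and is compact. It is norm continuous because $\ti B(\theta):\cH^2\to\cH$ is.
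\end{proof}

\subsection{The selfadjoint generator}

For $\theta\in\Pi^*_+$ let $\ti\Lam(\theta):=\ti B^{1/2}(\theta)$. By Lemma \ref{lB}, the operator $\ti\Lam^{-1}(iJ)^{-1}\ti\Lam^{-1}$ is compact, selfadjoint, injective and norm continuous in $\theta$. Therefore its inverse
\[
\ti K(\theta)=\ti\Lam(\theta)\,iJ\,\ti\Lam(\theta)
\]
is selfadjoint and has an orthonormal basis of eigenvectors, with nonzero eigenvalues. If $\ti K(\theta)\varphi=\om\varphi$, then $X:=\ti\Lam^{-1}\varphi$ satisfies $X=\om\ti B^{-1}(iJ)^{-1}X$, that is,
\begin{equation}\label{eig}
X\in\cH^2,\qquad J\ti B(\theta)X=-i\om X.
\end{equation}

We use the basic property of direct integrals \cite[Theorem XIII.85]{RS}: if $\ti H(\theta)$ are selfadjoint and $(\ti H(\theta)+i)^{-1}$ is measurable, then multiplication by $\ti H(\theta)$ is a selfadjoint operator $H$, and $g(H)$ is multiplication by $g(\ti H(\theta))$ for each bounded Borel function $g$. In this way $\ti B$, $\ti\Lam$ and $\ti K$, whose inverses are continuous, define selfadjoint operators $B$, $\Lam=B^{1/2}$ and $K$ in $\cX^0$.

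The operator $\Lam$ is injective, so it has dense range and extends to a unitary map $\cW\to\cX^0$. For $Y\in\cW$ and $U=\Lam Y$, the Bloch transform of $Y$ is $\ti Y(\theta):=\ti\Lam^{-1}(\theta)\ti U(\theta)$. For $Y\in C(\R,\cW)$ we take $\ti Y(\theta,t)$ jointly measurable. By Fubini's theorem it is locally square integrable in $t$ for a.e.\ $\theta$.

\begin{definition}\label{dsol}
A function $Y\in C(\R,\cW)$ is a solution of \eqref{lin} if, for a.e.\ $\theta$,
\begin{equation}\label{weak}
\frac d{dt}\langle\ti Y(\theta,t),V\rangle=-\langle\ti Y(\theta,t),\ti B(\theta)JV\rangle,\qquad V\in\cH^2,
\end{equation}
as distributions in $t$.
\end{definition}

This is the Bloch form of the weak equation in \cite[Section 2.2]{KK18}. The solutions considered there are given by the same formula \eqref{group}, so the two classes coincide.

\begin{lemma}\label{lsol}
A function $Y\in C(\R,\cW)$ is a solution if and only if
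\begin{equation}\label{group}
\Lam Y(t)=e^{-iKt}\Lam Y(0),\qquad t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be a solution and $U=\Lam Y$. For an eigenvector $\varphi$ and $X$ as in \eqref{eig}, take
\[
V=\ti\Lam\varphi=\ti BX=-i\om J^{-1}X\in\cH^2.
\]
Then $-\ti BJV=i\om V$, and \eqref{weak} reads $\frac d{dt}\langle\ti U,\varphi\rangle=-i\om\langle\ti U,\varphi\rangle$. The eigenvectors form a basis. Hence, for a.e.\ $\theta$, the function $e^{i\ti K(\theta)t}\ti U(\theta,t)$ is constant for a.e.\ $t$. By Fubini's theorem and continuity, $e^{iKt}U(t)$ is constant.

Conversely, \eqref{group} makes $\ti Y(\theta,\cdot)$ a uniform limit of finite sums of functions $e^{-i\om t}X$, each of which satisfies \eqref{weak}.
\end{proof}

\section{Dispersion relations}

The following proposition is all that we need to know about the eigenvalues.

\begin{proposition}\label{pnull}
Let $\cN\subset\R\setminus\{\pm\om_p\}$ have Lebesgue measure zero. Then, for a.e.\ $\theta\in\Pi^*_+$, no eigenvalue of $\ti K(\theta)$ lies in $\cN$.
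\end{proposition}

For $\theta\in\Pi^*\setminus0$ and $\om\in\R$ put $d_m:=\frac14|\xi_m|^4+\om_e^2-\om^2$. When no $d_m$ vanishes, define the real symmetric $3\times3$ matrix
\begin{equation}\label{F}
F(\theta,\om):=\sum_m\Big(1-\frac{\om_e^2}{d_m}\Big)|\hat\si(\xi_m)|^2\,\frac{\xi_m\otimes\xi_m}{|\xi_m|^2}-M\om^2I.
\end{equation}
We call the pair $(\theta,\om)$ \emph{regular} if no $d_m$ vanishes and $\det F(\theta,\om)\ne0$.

\begin{lemma}\label{ldisp}
If $\theta\in\Pi^*_+$ and $(\theta,\om)$ is regular, then $\om$ is not an eigenvalue of $\ti K(\theta)$.
\end{lemma}

\begin{proof}
In coordinates, \eqref{eig} is the system
\[
-i\om u_m=\tfrac12|\xi_m|^2v_m,\qquad
i\om v_m=\tfrac12|\xi_m|^2u_m+\frac{\om_e}{|\xi_m|}E_m,\qquad
-i\om q=\frac pM,\qquad
i\om p=\sum_m\overline{b_m}\,E_m.
\]
Eliminating $v$ and $p$ gives
\[
(\om_e^2-d_m)u_m=\tfrac12\om_e|\xi_m|E_m,\qquad M\om^2q=\sum_m\overline{b_m}\,E_m.
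\]
Multiply the first equation by $2\om_e/|\xi_m|$ and use \eqref{E}. We get $(\om_e^2-d_m)(E_m-b_m\cdot q)=\om_e^2E_m$, that is,
\[
E_m=\Big(1-\frac{\om_e^2}{d_m}\Big)\,b_m\cdot q.
\]
The second equation now says that $F(\theta,\om)q=0$. Hence $q=0$, and then $E_m$, $u$, $v$ and $p$ vanish as well.
\end{proof}

\begin{lemma}\label{llong}
For each real $\om\ne0,\pm\om_p$ there is $\theta\in\Pi^*\setminus0$ such that $(\theta,\om)$ is regular.
\end{lemma}

\begin{proof}
Choose a unit vector $\nu\in\R^3$ with $\nu\cdot m\ne0$ for all $m\in\Z^3\setminus0$, and let $\theta=r\nu$ with $r\to0+$. For $m\ne0$,
\[
\partial_rd_m|_{r=0}=(2\pi)^3|m|^2\,m\cdot\nu\ne0.
\]
Also $d_m\to\infty$ as $|m|\to\infty$, uniformly in $\theta$. So there is $c>0$ such that $|d_m|\ge cr$ for all $m\ne0$ and all small $r$. On the other hand, the Jellium condition and Lemma \ref{ls} give
\[
\sum_{m\ne0}|\hat\si(\xi_m)|^2\le\|s(\theta)-s(0)\|^2=O(r^2).
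\]
Thus the terms with $m\ne0$ contribute $O(r)$ to \eqref{F}. Moreover, $d_0=\frac14r^4+\om_e^2-\om^2\ne0$ for small $r>0$. Hence
\[
F(r\nu,\om)=\big[a(r)\,\nu\otimes\nu-M\om^2I\big]+O(r),\qquad
a(r):=\Big(1-\frac{\om_e^2}{d_0}\Big)|\hat\si(r\nu)|^2.
\]
The symmetric matrix in brackets has the eigenvalues $-M\om^2$, $-M\om^2$ and $a(r)-M\om^2$. Recall that $\hat\si(0)=eZ>0$. If $\om^2=\om_e^2$, then $a(r)\to-\infty$. Otherwise
\[
a(r)-M\om^2\ \to\ \frac{e^2Z^2\om^2}{\om^2-\om_e^2}-M\om^2
=M\om^2\,\frac{\om_p^2-\om^2}{\om^2-\om_e^2}\ne0.
\]
In both cases the three eigenvalues stay away from zero, so $F(r\nu,\om)$ is invertible for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pnull}]
Zero is never an eigenvalue, and a countable union of null sets is null. So we may assume that $\cN\subset(-L,L)\setminus0$ for some $L$.
\medskip

\noindent{\bf Clearing the denominators.}
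Let $\Omega:=(\Pi^*\setminus0)\times(-L,L)$. Choose $m_0$ so that $d_m\ge1$ on $\Omega$ for $|m|>m_0$, and put
\[
P:=\prod_{|m|\le m_0}d_m,\qquad f:=P\det(PF),
\]
where the denominators with $|m|\le m_0$ are cancelled in $PF$. Then $f$ is real-analytic on $\Omega$. Indeed, since $\si$ is real, we can continue $|\xi|^2$ as $\xi\cdot\xi$ and $|\hat\si(\xi)|^2$ as $\hat\si(\xi)\hat\si(-\xi)$. In a small complex neighbourhood of any point of $\Omega$, the terms of the series for $PF$ are then holomorphic and bounded by $C|\hat\si(\xi_m)\hat\si(-\xi_m)|$, with $C$ independent of $m$. So the series converges uniformly, by Lemma \ref{ls} and the Cauchy--Schwarz inequality.

Clearly $f(\theta,\om)\ne0$ exactly when $(\theta,\om)$ is regular. By Lemma \ref{ldisp}, it suffices to show that the set
\begin{equation}\label{bad}
\{\theta\in\Pi^*\setminus0:\ f(\theta,\om)=0\mbox{ for some }\om\in\cN\}
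\end{equation}
has measure zero.
\medskip

\noindent{\bf Null sets} (cf.\ \cite{FK}){\bf.}
Let $f(\theta,\om)=0$ with $\om\in\cN$. By Lemma \ref{llong}, the analytic function $f(\cdot,\om)$ does not vanish identically on the connected set $\Pi^*\setminus0$. So its zero at $\theta$ has finite order. Hence, for some multi-index $\beta$ and some $j\in\{1,2,3\}$,
\begin{equation}\label{graph}
\partial_\theta^\beta f(\theta,\om)=0,\qquad\partial_{\theta_j}\partial_\theta^\beta f(\theta,\om)\ne0.
\end{equation}
For each $\beta$ and $j$, the implicit function theorem covers the solutions of \eqref{graph} in $\Omega$ by countably many smooth graphs $\theta_j=h(\theta',\om)$, where $\theta'$ denotes the other two coordinates. Thus the set \eqref{bad} is covered by countably many images of subsets of $\R^2\times\cN$ under maps of the form $(\theta',\om)\mapsto(\theta',h(\theta',\om))$. The set $\R^2\times\cN$ is null in $\R^3$, and a smooth map from an open subset of $\R^3$ to $\R^3$ takes null sets to null sets.
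\end{proof}

\section{Dispersion decay}

We now prove Theorem \ref{main}. Let $U:=\Lam Y(0)\in\cX^0$, and let $\chi_\cN$ denote the indicator of a set $\cN$.

\subsection{Oscillating component}

Put $U_\pm:=\chi_{\{\pm\om_p\}}(K)U$ and $U_c:=U-U_+-U_-$. By \eqref{group}, the splitting \eqref{split} holds with
\[
Y_\pm:=\Lam^{-1}U_\pm\in\cW,\qquad \Lam Y_c(t)=U_c(t):=e^{-iKt}U_c.
\]

\subsection{Dispersive component}

{\bf Weak decay.}
Let $\cN\subset\R$ be a Borel null set, and let $\cN':=\cN\setminus\{\pm\om_p\}$. By Proposition \ref{pnull}, $\chi_{\cN'}(\ti K(\theta))=0$ for a.e.\ $\theta$. Therefore
\[
\chi_\cN(K)U_c=\chi_{\cN'}(K)U=0.
\]
So for each $V\in\cX^0$ the finite measure $\cN\mapsto\langle\chi_\cN(K)U_c,V\rangle$ is absolutely continuous. By the Riemann--Lebesgue lemma, its Fourier transform tends to zero:
\begin{equation}\label{wdec}
\langle U_c(t),V\rangle\to0,\qquad|t|\to\infty.
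\end{equation}

\noindent{\bf Large wave numbers.}
Let $Q_N$ be the orthogonal projection in $\cH$ onto the coordinates $u_m$, $v_m$ with $|m|>N$. It acts in $\cX^0$ through the Bloch transform. For a.e.\ $\theta$, the expansion of $e^{-i\ti K(\theta)t}\ti U_c(\theta)$ in eigenvectors converges uniformly in $t$, and $Q_N\varphi\to0$ for each eigenvector $\varphi$. Hence
\[
\delta_N(\theta):=\sup_t\|Q_Ne^{-i\ti K(\theta)t}\ti U_c(\theta)\|_\cH\to0,\qquad N\to\infty.
\]
The function $\delta_N$ is measurable, since rational $t$ suffice, and $\delta_N(\theta)\le\|\ti U_c(\theta)\|_\cH$. By dominated convergence,
\begin{equation}\label{high}
\sup_t\|Q_NU_c(t)\|_{\cX^0}^2\le(2\pi)^{-3}\int_{\Pi^*}\delta_N^2(\theta)\,d\theta\to0,\qquad N\to\infty.
\end{equation}

\noindent{\bf Bounded wave numbers.}
Fix $N$. The first two components of $(1-Q_N)U_c(t)$ have Fourier transforms supported in a fixed bounded set. So the value of any of its four components at a point $x$ or $n$ is a bounded linear functional of $U_c(t)$, with a bound independent of the point. By \eqref{wdec}, the components tend to zero pointwise and boundedly, and hence in $L^2$ or $l^2$ on each ball. Outside the ball of radius $R$ the weight is at most $R^\alpha$, while $\|U_c(t)\|_{\cX^0}$ is constant. Since $\alpha<0$, it follows that
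\[
\|(1-Q_N)U_c(t)\|_\alpha\to0,\qquad|t|\to\infty.
\]
Together with \eqref{high} this gives \eqref{decay}, and Theorem \ref{main} is proved.\qed

\section{Absence of the oscillating component}

As noted in \cite{KK18}, the absence of oscillating terms means that the ground state is linearly asymptotically stable. Formula \eqref{F} shows that this is the typical case.

\begin{proposition}
Fix $e$ and $\si$ satisfying \eqref{dec}--\eqref{Jel}, and let $M_0>0$. Then for all but finitely many masses $M\ge M_0$ we have $Y_\pm=0$ in \eqref{split} for every solution.
\end{proposition}

\begin{proof}
Fix $\theta\in\Pi^*\setminus0$ and put $\mu=1/M$. At $\om=\pm\om_p$ we have
\[
d_m=\tfrac14|\xi_m|^4-\mu e^2Z^2,\qquad \mu M\om^2=\om_e^2+\mu e^2Z^2.
\]
So $\det[\mu F(\theta,\pm\om_p)]$ extends to a meromorphic function of $\mu\in\C$, which equals $-\om_e^6\ne0$ at $\mu=0$. The interval $(0,1/M_0]$ contains only finitely many zeros of this function and only finitely many points where some $d_m$ vanishes. For all other $\mu$ in this interval, Lemma \ref{llong} holds also for $\om=\pm\om_p$. The proof of Proposition \ref{pnull} then applies to $\cN=\{\pm\om_p\}$ and gives $U_\pm=0$.
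\end{proof}

We do not know whether exceptional masses actually occur.

\appendix
\section{Fourier transform of the energy operator}

At the ground state $\psi=\sqrt Z$, $\Phi=0$, the operators $S$ and $T$ of \cite[Appendix A]{KK18} have the kernels
\[
S(x,n)=\om_e\,G\nabla\si(x-n),\qquad
T(n,n')=-\int[G\nabla\otimes\nabla\si](x-n')\,\si(x-n)\,dx.
\]
With $Dq:=\sum_nq(n)\cdot\nabla\si(\cdot-n)$, this means that $S=\om_eGD$ and $T=D^*GD$. Hence the matrix $B$ in \eqref{lin} is
\[
B=\diag(-\Delta,\ -\Delta,\ 0,\ M^{-1})+\mathcal E^*\mathcal E,\qquad
\mathcal EY:=G^{1/2}(2\om_e\Psi_1+Dq).
\]
In the Fourier transform,
\[
\widehat{\mathcal EY}(\xi)=|\xi|^{-1}\big(2\om_e\hat\Psi_1(\xi)-i\hat\si(\xi)\,\xi\cdot\hat q(\xi)\big).
\]
Since $\hat q(\xi_m)=\hat q(\theta)$, setting $\xi=\xi_m$ gives \eqref{B} and \eqref{E}. As in \cite{KK18}, the selfadjoint operators $B$ and $\Lam$ are the ones defined by these Bloch operators.

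\end{document}
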